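# Thin films on a rotating cylinder stay bounded for all time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chugunova, Pugh and Taranets constructed global weak solutions of a long-wave unstable thin film equation with convection, which includes Pukhnachov's model of a film on a rotating cylinder. They proved that the squared $H^1$ norm grows at most linearly in time, and left open whether it stays bounded. We prove a bound that is uniform in time and in the rotation speed, for all coefficients and all nonnegative $H^1$ data. If the logarithm of the initial height is integrable, the solution enters a ball of $H^1$ whose radius depends only on the mass and the coefficients.

## 1. Introduction

On the circle $\mathbb R/L\mathbb Z$, consider

$$h_t+\big(h^3(a_0h_{xxx}+a_1h_x+a_2w'(x))\big)_x+a_3h_x=0,\qquad h(\cdot,0)=h_0\ge0. \tag{1.1}$$

Here $a_0>0$, the constants $a_1,a_2,a_3$ are arbitrary, and $w\in C^{2+\gamma}$ is periodic, with $0<\gamma<1$. Pukhnachov's model [12] is the case $L=2\pi$, $a_1=a_0$, $w=\sin x$. There $a_2$ measures gravity and $a_3$ is the rotation speed.

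We use the weak solutions of [6, Definition 3.1]. For every $T$ we require:

- $h\ge0$, $h(\cdot,0)=h_0$, $h\in C^{1/2,1/8}_{x,t}\cap L^\infty(0,T;H^1)$ and $h_t\in L^2(0,T;(H^1)')$;
- on $\mathcal P=\{h>0,\ 0<t\le T\}$, $h$ is $C^{4,1}_{x,t}$ and $h^{3/2}(a_0h_{xxx}+a_1h_x+a_2w')\in L^2(\mathcal P)$;
- (1.1) holds weakly, with the nonlinear flux extended by zero outside $\mathcal P$.

### Previous results

For $h_0\in H^1$ with $\int1/h_0<\infty$, Chugunova, Pugh and Taranets [6] constructed weak solutions on every interval $[0,T]$, with

$$\|h(\cdot,T)\|_{H^1}^2\le C_1+C_2|a_2a_3|\,T. \tag{1.2}$$

This bound is uniform in time if gravity or rotation is absent. When both are present, the authors write: "we have not ruled out that a solution might grow in an unbounded manner as time goes to infinity."

Later work treats convergence to equilibrium without rotation [5], propagation of the support [7], stability and Hopf bifurcation of nearly constant states under weak gravity [11], and a three-dimensional version of the flow [10]. To my knowledge, (1.2) has remained the best bound for general data and coefficients.

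### The new result

**Theorem 1.** *Let $M>0$. There is a constant $C$, depending only on $a_0,a_1,\|a_2w'\|_\infty,L$ and $M$, with the following property. For every $a_3\in\mathbb R$ and every nonnegative $h_0\in H^1(\mathbb R/L\mathbb Z)$ with $\int h_0\le M$, problem (1.1) has a weak solution on $[0,\infty)$ such that:*

*(a) $\|h(\cdot,t)\|_{H^1}^2\le C\big(1+\|h_0\|_{H^1}^2\big)$ for all $t\ge0$.*

*(b) If $\log h_0\in L^1$, then $\|h(\cdot,t)\|_{H^1}\le C$ for all $t\ge C\big(1+\int\log_+(1/h_0)\big)$.*

*Both estimates also hold for every positive classical solution of mass at most $M$, on its interval of existence.*

Part (a) removes both the growth in (1.2) and the hypothesis $\int1/h_0<\infty$. It follows that the film height is bounded and that the orbit is precompact in the uniform norm. Part (b) gives an absorbing ball. Neither its radius nor the bound on the entry time depends on $\|h_0\|_{H^1}$.

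The solutions are limits of the regularization used in [6]. We do not claim uniqueness, or estimates for weak solutions obtained in other ways.

### Idea of the proof

For mobilities $h^n$ with $1/2<n<3$, Bernis' inequalities [2] let the dissipation $\int h^nh_{xxx}^2$ control the energy. This fails for $n=3$. A tall parabolic drop on a sufficiently thin precursor film has large energy and arbitrarily small dissipation. One must exclude the slow formation of such drops by the forcing.

We do so by following drops backwards in time. When the energy rises to a large value, a fixed fraction of it lies in steep drops bounded by exponentially thin necks (Sections 5 and 6). A very thin neck has been thin for a long time, and almost no mass has crossed it (Section 3). A neck can hold back a steep drop for that long only if an even thinner neck was present earlier (Section 4). Iterating, we trace each drop back to $t=0$ and bound its energy by the initial energy on the same interval.

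Several ingredients come from earlier work. The regularization and the basic entropy are due to Bernis and Friedman [3], and the power entropies are from [1, 4]. Lemma 5(i) is a quantitative form of the local entropy argument for persistence of positivity in [1, 3]. The power weight in Lemma 7 is in the spirit of Fischer's weighted entropies [8]. The logarithm in Lemma 9 is the one behind Tanner's law, studied by Giacomelli and Otto [9].

## 2. The a priori estimate

Put $\bar h=M/L$ and write
$$h(x,t)=\bar h\,u\big((x-a_3t)/L,\ a_0\bar h^3t/L^4\big).$$
Then $u$ is defined on $\mathbb T=\mathbb R/\mathbb Z$, has mass at most $1$, and solves

$$u_t+\big(u^3(u_{xxx}+\mu u_x+g(x,t))\big)_x=0. \tag{2.1}$$

Here $|\mu|,|g|\le\Gamma$, where $\Gamma$ depends only on the quantities listed in Theorem 1. From now on, $c,C>0$ denote constants depending only on $\Gamma$. Functions on $\mathbb T$ are identified with periodic functions on $\mathbb R$.

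For $0\le\varepsilon\le1$ let $f(z)=z^4/(z+\varepsilon)$. An **$\varepsilon$-solution** on $[0,T]$ is a strictly positive function
$$u\in C([0,T];H^1(\mathbb T))\cap C^{4,1}(\mathbb T\times(0,T])$$
with $\int_{\mathbb T}u\le1$ and

$$u_t+J_x=0,\qquad J=f(u)(u_{xxx}+F),\qquad |F|\le\Gamma(1+|u_x|), \tag{2.2}$$

where $F$ and $F_x$ are continuous for $t>0$. This class is invariant under $x\mapsto-x$. Positive classical solutions of (2.1) are $0$-solutions. Set

$$E=\int_{\mathbb T}u_x^2,\qquad D=\int_{\mathbb T}f(u)u_{xxx}^2,\qquad G_\alpha(z)=\frac{z^{\alpha-1}}{(1-\alpha)(2-\alpha)}+\frac{\varepsilon z^{\alpha-2}}{(2-\alpha)(3-\alpha)}\quad(\alpha<1).$$

Then $G_\alpha>0$ and $fG_\alpha''=z^\alpha$.

**Theorem 2.** *There is $C_*=C_*(\Gamma)$ with the following property. Given $T,B>0$ and $E_0\ge0$, there is $\varepsilon_0>0$ such that, if $0\le\varepsilon\le\varepsilon_0$ and $T'\le T$, every $\varepsilon$-solution on $[0,T']$ with $E(0)\le E_0$ and $\int G_0(u(\cdot,0))\le B$ satisfies*

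$$E(t)\le C_*(1+E_0)\qquad\text{for }0\le t\le T', \tag{2.3}$$

$$E(t)\le C_*\qquad\text{for }1+\int\log_+\frac1{u(\cdot,0)}\le t\le T'. \tag{2.4}$$

The point is that $C_*$ depends on neither $T$ nor $B$. We begin with some elementary bounds.

**Lemma 3.** *Let $\Phi(z)=z-1-\log z+\varepsilon/(2z)\ge0$. Every $\varepsilon$-solution satisfies*

$$u^3\le8\max(1,E),\qquad E'+D\le C(1+E)^2, \tag{2.5}$$

$$\frac d{dt}\int G_0(u)+\frac12\int u_{xx}^2\le C, \tag{2.6}$$

$$\frac d{dt}\int\Phi(u)+\frac12E^2\le C. \tag{2.7}$$

*Under the hypotheses of Theorem 2 on the data, $E$ is bounded in terms of $\Gamma,T,E_0,B$, uniformly in $\varepsilon\in[0,1]$.*

*Proof.* The first bound follows from $\min u\le1$ and $\int|(u^{3/2})_x|\le\frac32E^{1/2}$. Next,
$$E'=-2\int f(u)u_{xxx}(u_{xxx}+F)\le-D+\int u^3F^2,$$
which gives the second.

Since $E=-\int uu_{xx}$ and $\int u\le1$, we have $E^2\le\int uu_{xx}^2$. In particular $\int u_{xx}^2\ge\frac12E^{5/3}$ when $E\ge1$. Using $fG_0''=1$ and $f\Phi''=z$, we get
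$$\frac d{dt}\int G_0(u)=-\int u_{xx}^2+\int Fu_x,\qquad \frac d{dt}\int\Phi(u)=-\int uu_{xx}^2+\int Fuu_x.$$
The terms containing $F$ are at most $C(1+E)$ and $C(1+E)^{4/3}$ respectively. Young's inequality gives (2.6) and (2.7).

Finally, (2.6) and Poincaré's inequality give $\int_0^{T'}E\,dt\le C(B+T)$. Now integrate $(\log(1+E))'\le C(1+E)$. ∎

## 3. Local entropy estimates and thin necks

In Sections 3 and 4, $u$ is an $\varepsilon$-solution on $[0,T]$, and we assume

$$K\ge1,\qquad E(t)\le K\ \text{ on }[0,T],\qquad\varepsilon\le(1+T)^{-49}. \tag{3.1}$$

Consequently

$$|u(x,t)-u(y,t)|\le(K|x-y|)^{1/2},\qquad u^p\le8K\quad(0\le p\le3). \tag{3.2}$$

Put $\beta=1/400$. We will use the exponents $\alpha=-1/4$, $1-2\beta$ and $1-\beta$.

### 3.1 The weighted entropy identity

Let $P=-fG_\alpha'$ and $Q(z)=\int_0^zP$. With $\sigma=z/(z+\varepsilon)\in(0,1]$, direct calculation gives

$$P(z)=z^{\alpha+1}\Big(\frac1{3-\alpha}+\frac\sigma{(2-\alpha)(3-\alpha)}\Big),$$

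$$P'(z)=\lambda z^\alpha,\qquad\lambda=\frac{1+\alpha}{3-\alpha}+\frac{(2+\alpha)\sigma-\sigma^2}{(2-\alpha)(3-\alpha)}.$$

Thus $0\le P\le z^{\alpha+1}$, $0\le Q\le z^{\alpha+2}$ and $0<\lambda\le2$. If $\alpha\ge1/2$, then $\lambda\ge3/5$.

For $\phi\in C_c^\infty(\mathbb R)$, equation (2.2) gives
$$\frac d{dt}\int\phi G_\alpha(u)=\int(u_{xxx}+F)\big(\phi u^\alpha u_x-\phi'P(u)\big).$$
Integration by parts yields

$$\int\phi u^\alpha u_xu_{xxx}=-\int u^\alpha\Big(\phi u_{xx}^2+\tfrac53\phi'u_xu_{xx}+\tfrac13\phi''u_x^2\Big)-\frac{\alpha(1-\alpha)}3\int\phi u^{\alpha-2}u_x^4,$$

$$-\int\phi'P(u)u_{xxx}=\int\lambda u^\alpha\big(\phi'u_xu_{xx}-\phi''u_x^2\big)+\int\phi''''Q(u).$$

Therefore

$$\begin{aligned}
\frac d{dt}\int\phi G_\alpha(u)&+\int u^\alpha\Big[\phi u_{xx}^2+(\tfrac53-\lambda)\phi'u_xu_{xx}+(\lambda+\tfrac13)\phi''u_x^2\Big]+\frac{\alpha(1-\alpha)}3\int\phi u^{\alpha-2}u_x^4\\
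&=\int\phi''''Q(u)+\int F\big(\phi u^\alpha u_x-\phi'P(u)\big).
\end{aligned} \tag{3.3}$$

For $x\in\mathbb R$ and $0<r\le1/4$, let $\zeta=\zeta_{x,r}$ be a rescaled standard cutoff. It satisfies $0\le\zeta\le1$, equals $1$ on $[x-r,x+r]$, and is supported in $[x-2r,x+2r]$.

**Lemma 4.** *For $\alpha\in\{-1/4,\,1-2\beta\}$,*
$$\frac d{dt}\int\zeta^4G_\alpha(u)+c\int\zeta^4\big(u^\alpha u_{xx}^2+u^{\alpha-2}u_x^4\big)\le CKr^{-4}.$$

*Proof.* Take $\phi=\zeta^4$, so that $|\phi'|\le C\zeta^3/r$, $|\phi''|\le C\zeta^2/r^2$ and $|\phi''''|\le C/r^4$. Define $X,Y,Z\ge0$ by
$$X^2=\int\phi u^\alpha u_{xx}^2,\qquad Y^4=\int\phi u^{\alpha-2}u_x^4,\qquad Z^4=Kr^{-4}.$$
Hölder's inequality and (3.2) give
$$\int|\phi'|u^\alpha|u_xu_{xx}|\le CXYZ,\qquad\int(\phi+|\phi''|)u^\alpha u_x^2\le CY^2Z^2,$$
$$\int(\phi u^\alpha+|\phi'|u^{\alpha+1})|u_x|\le CYZ^3,\qquad\int\big(|\phi'|u^{\alpha+1}+|\phi''''|u^{\alpha+2}\big)\le CZ^4.$$
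The third estimate uses $\alpha+2/3\ge0$. Hence
$$\frac d{dt}\int\phi G_\alpha(u)+X^2+\frac{\alpha(1-\alpha)}3Y^4\le C(XYZ+Y^2Z^2+YZ^3+Z^4).$$
For $\alpha=1-2\beta$, Young's inequality finishes the proof.

For $\alpha=-1/4$, integrate by parts once more:
$$(1-\alpha)Y^4=3\int\phi u^{\alpha-1}u_x^2u_{xx}+\int\phi'u^{\alpha-1}u_x^3\le3XY^2+CY^3Z.$$
Since $(12/5)^2<6$, this implies $Y^4\le6X^2+CZ^4$. The coefficient $\alpha(1-\alpha)/3$ equals $-5/48$, and
$$X^2-\tfrac5{48}Y^4\ge\tfrac38X^2-CZ^4\ge c(X^2+Y^4)-CZ^4.$$
Young's inequality again finishes the proof. ∎

### 3.2 Deep points

For the rest of Sections 3 and 4, fix $0<\ell\le\ell_0$, where $\ell_0=\ell_0(\Gamma)<1/10$ is sufficiently small. The constants $c,C$ do not depend on $\ell_0$. We consider time scales $\tau$, and associated lengths $d$, with

$$\tau\ge\tau_0:=(K/\ell)^{18000},\qquad d:=\tau^{-1/2000}\le(\ell/K)^9. \tag{3.4}$$

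Call a point $x$ **$\tau$-deep at time $t$** if
$$\int_{x-\tau^{-9}}^{x+\tau^{-9}}u(y,t)^{-5/4}\,dy\ge\tau^{40}.$$
At each time, the $\tau$-deep points form a closed set.

**Lemma 5.**

*(i) If $x$ is $\tau$-deep at time $t$, then $u(x,s)\le(2\tau)^{-4}$ for all $s\in[t-3\tau,t]\cap[0,T]$.*

*(ii) Let $\tau\le T$. If an open interval $A$ of length at most $1$ contains no $\tau$-deep point at time $t$, then $\int_AG_\alpha(u(\cdot,t))\le C\tau^{1/5}$ for $\alpha\in\{1-2\beta,1-\beta\}$.*

*Proof.* (i) Suppose $u(x,s)>(2\tau)^{-4}$ for such an $s$, and take $r=\tau^{-9}$. By (3.2), $u(\cdot,s)\ge\tau^{-4}/32$ on $[x-2r,x+2r]$. So $G_{-1/4}(u(\cdot,s))\le C\tau^9$ there. Integrating Lemma 4 from $s$ to $t$ gives
$$\int_{x-r}^{x+r}u(\cdot,t)^{-5/4}\le C+CK\tau^{37}<\tau^{40},$$
a contradiction.

(ii) Split $A$ into at most $\tau^9$ intervals of length at most $2\tau^{-9}$. Their midpoints are not deep, so $\int_Au^{-5/4}\le\tau^{49}$. By Hölder's inequality and (3.1),
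$$\int_Au^{\alpha-1}\le\tau^{49\cdot8\beta/5}\le\tau^{1/5},\qquad\varepsilon\int_Au^{\alpha-2}\le\varepsilon\tau^{49}\le1.\qquad∎$$

Define the mass coordinate on $\mathbb R\times[0,T]$ by
$$U(x,t)=\int_0^1\!\!\int_y^xu(z,t)\,dz\,dy-\int_0^t\!\!\int_{\mathbb T}J.$$
It satisfies $U_x=u$ and $U_t=-J$. The next lemma says that little mass crosses a thin neck.

**Lemma 6.** *If $u(x,\cdot)\le\tau^{-4}$ on $[s,t]\subset[0,T]$ and $t-s\le\tau$, then $|U(x,t)-U(x,s)|\le d$.*

*Proof.* By (2.5), $\int_s^t\int_{\mathbb T}J^2/u^3\le CK^2\tau$. Let $\rho=\tau^{-8}/K$. By (3.2), $u\le2\tau^{-4}$ on $[x,x+\rho]\times[s,t]$. Compare $U(x,\cdot)$ with the mean of $U$ over $[x,x+\rho]$, and use Cauchy–Schwarz:
$$\begin{aligned}|U(x,t)-U(x,s)|&\le4\rho\tau^{-4}+\frac1\rho\int_s^t\!\!\int_x^{x+\rho}|J|\\&\le4\rho\tau^{-4}+\frac1\rho(8\rho\tau^{-11})^{1/2}(CK^2\tau)^{1/2}\le\frac{CK^{3/2}}\tau\le d.\qquad∎\end{aligned}$$

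## 4. Tracing a drop back to the initial time

The next lemma shows that a steep drop cannot be held for long by a neck that is not deep. No assumption on depth is made at the other end of the drop.

**Lemma 7.** *Let $\tau\le T$ and $0\le b-a\le2\ell$. Let $W=[s,s']\subset[0,T]$ have length at least $\tau^{1/2}$. Suppose that*

- *$u(a,t)\le\tau^{-4}$ and $u(b,t)\le\tau^{-4}$ for all $t\in W$;*
- *no point of $(a-d,b-d)$ is $\tau$-deep at time $s$.*

*Then there is $t\in W$ with $u(\cdot,t)\le\ell$ on $[a,b]$.*

*Proof.* By (3.2) and (3.4),

$$u\le2(Kd)^{1/2}\le\ell/2\quad\text{on }[b-3d,b]\times W. \tag{4.1}$$

So we may assume $b-a>3d$. Write $\langle\cdot\rangle$ for the time average over $W$, and set
$$\alpha_1=1-2\beta,\qquad\alpha=1-\beta,\qquad\rho=\tau^{-2},\qquad R=[a-\rho,a].$$

*Step 1: the film is flat near $a$.* Apply Lemma 4 with exponent $\alpha_1$ and cutoff $\zeta_{a,d/2}$. Lemma 5(ii) bounds the entropy at time $s$, so
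$$\Big\langle\int_R\big(u^{\alpha_1}u_{xx}^2+u^{\alpha_1-2}u_x^4\big)\Big\rangle\le C\tau^{-3/10}+CKd^{-4}\le CKd^{-4}.$$
For $z=u^{(\alpha_1+2)/4}$, Hölder's inequality gives
$$\rho^{-4}\int_Rz^4\le8\rho^{-3}z(a,t)^4+8\int_Rz_x^4,$$
and $\rho^{-3}z(a,t)^4\le\tau^6\tau^{-8}\le1$. On $R\times W$ we have $u\le2K^{1/2}/\tau\le1$, and hence $u^\beta\le2Kd^5$. Since $\alpha=\alpha_1+\beta$, the quantity
$$\mathcal R(t)=\int_R\big(u^\alpha u_{xx}^2+u^{\alpha-2}u_x^4+\rho^{-4}u^{\alpha+2}\big)$$
satisfies

$$\langle\mathcal R\rangle\le CK^2d. \tag{4.2}$$

*Step 2: the weight.* Choose a smooth $\psi$ that vanishes on $(-\infty,0]$, with $\psi''$ nondecreasing, $\psi''=1$ on $[d,\infty)$ and $|\psi''''|\le Cd^{-2}$. Monotonicity of $\psi''$ gives, for $y\ge0$,

$$\psi'^2\le2\psi\psi'',\qquad\psi'\le y\psi'',\qquad\psi\le\tfrac12y^2\psi''. \tag{4.3}$$

Let $\chi$ increase smoothly from $0$ to $1$ across $R$, with $|\chi^{(k)}|\le C\rho^{-k}$ for $k\le4$. We use (3.3) with exponent $\alpha$ and weight
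$$\phi(x)=\chi(x)\,\psi(b-d-x).$$

On $R$ we have $|\phi^{(k)}|\le C\rho^{-k}$. Put
$$p_1=u^{\alpha/2}|u_{xx}|,\qquad p_2=u^{(\alpha-2)/4}|u_x|,\qquad p_3=u^{(\alpha+2)/4}/\rho.$$
Since $u\le1$ on $R$, the integrands in (3.3), other than the one under $d/dt$, are bounded there by
$$C\big(p_1^2+p_1p_2p_3+p_2^2p_3^2+p_2^4+p_3^4+(1+p_2)(p_2+p_3)\big)\le C(1+p_1^2+p_2^4+p_3^4).$$
So $R$ contributes at most $C(\mathcal R+\rho)$.

On $[a,b-d]$, we use (4.3) and $3/5\le\lambda\le2$. The square bracket in (3.3) is at least
$$\Big(\lambda+\tfrac13-\tfrac12(\tfrac53-\lambda)^2\Big)\phi''u_x^2\ge\tfrac13\phi''u_x^2.$$
Within this interval, $\phi''''$ is supported in $[b-2d,b-d]$. By (4.1),
$$\int_a^{b-d}|\phi''''|Q(u)\le Cd^{-1}(Kd)^{(\alpha+2)/2}\le CK^2d^{1/3}.$$
With $N(t)=\int_a^{b-d}\phi''u^\alpha u_x^2$, we obtain

$$\frac d{dt}\int\phi G_\alpha(u)+\frac N3\le C(\mathcal R+K^2d^{1/3})+\int_a^{b-d}F\big(\phi u^\alpha u_x-\phi'P(u)\big). \tag{4.4}$$

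*Step 3: conclusion.* Suppose $m(t):=\max_{[a,b]}u(\cdot,t)>\ell$ for every $t\in W$. By (4.1) the maximum is attained in $[a,b-2d]$, where $\phi''=1$. Also $u(a,t)\le m/2$. Integrating $(u^{(\alpha+2)/2})_x$ and using Cauchy–Schwarz gives
$$N\ge c\,m^{\alpha+2}/\ell\ge c\ell^2.$$
We have $|F|\le\Gamma(|u_x|+m/\ell)$. By (4.3), the last integral in (4.4) is therefore at most
$$C\ell^2\int_a^{b-d}\phi''u^\alpha(|u_x|+m/\ell)^2\le C\ell^2\big(N+m^{\alpha+2}/\ell\big)\le C\ell^2N\le N/6.$$
Average (4.4) over $W$. By Lemma 5(ii), (4.2) and (3.4),
$$c\ell^2\le C\tau^{-3/10}+CK^2d^{1/3}\le C\ell^3.$$
This is impossible if $\ell_0$ is small. ∎

**Proposition 8.** *Assume (3.1). Let $I$ be an interval of length $\ell\le\ell_0$ whose two endpoints are $\tau_0$-deep at a time $t_0\in[0,T]$, where $\tau_0=(K/\ell)^{18000}$. Then*
$$\int_Iu(\cdot,t_0)\le4\ell^2+2\ell^{3/2}\|u_x(\cdot,0)\|_{L^2(I)}.$$

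*Proof.* Set
$$\tau_j=2^j\tau_0,\qquad d_j=\tau_j^{-1/2000},\qquad t_{j+1}=t_j-\tau_j,\qquad\delta=\sum_{j\ge0}d_j\le C(\ell/K)^9,$$
and let $V(x,t)=U(x,t)-\ell x$.

When $t_j\ge0$, call $[a,b]$ a *$j$-trap* if it lies in the closed $\big(\sum_{i<j}d_i\big)$-neighbourhood of $I$ and
$$u(a,t),\ u(b,t)\le\tau_j^{-4}\qquad\text{for }t\in[t_{j+1},t_j]\cap[0,T].$$
Its *excess* is
$$\Delta=V(b,t_j)-V(a,t_j)=\int_a^b\big(u(\cdot,t_j)-\ell\big).$$
Every trap has length at most $2\ell$. By Lemma 5(i), $\bar I$ is a $0$-trap.

**Claim.** If $[a,b]$ is a $j$-trap with excess $\Delta$ and $t_{j+1}\ge0$, then either $\Delta\le2\ell^2+6d_j$, or there is a $(j+1)$-trap with excess at least $\Delta-6d_j$.

To prove this, write $\tau=\tau_j$ and $d=d_j$, and note that $\tau\le T$. Let $n=\lceil1/d\rceil$ and $s_i=t_j-i\tau/n$ for $0\le i\le n$. Let $x_i$ be the smallest element of the compact set
$$\{b\}\cup\{x\in[a-d,b]:\ x\text{ is }\tau\text{-deep at one of the times }s_0,\dots,s_i\}.$$
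The $x_i$ are nonincreasing and lie in an interval of length less than $1$. So $x_i-x_{i+1}\le d$ for some $i<n$. Put $a'=x_i$. If $a'\ne b$, Lemma 5(i) gives

$$u(a',t)\le\tau_{j+1}^{-4}\qquad\text{for }t\in[t_{j+2},s_i]\cap[0,T]. \tag{4.5}$$

Whether or not $a'=b$, we have $u(a',\cdot)\le\tau^{-4}$ on $[t_{j+1},s_i]$.

There is a time $t^*\in[s_{i+1},s_i]$ with
$$V(a',t^*)\le V(a,t^*)+d.$$
Indeed, if $a'<a$ this holds at every time, because $V_x\ge-\ell$ and $a-a'\le d$. If $a'\ge a$, then no point of $(a-d,a'-d)$ is $\tau$-deep at time $s_{i+1}$, because $a'-d\le x_{i+1}$. Also $s_i-s_{i+1}\ge\tau^{1/2}$. Lemma 7 then gives a time at which $V_x\le0$ on $[a,a']$.

Apply Lemma 6 at $a$ on $[t^*,t_j]$, and at $a'$ on $[t_{j+1},t^*]$. This gives

$$V(a',t_{j+1})\le V(a,t_j)+3d. \tag{4.6}$$

The reflected construction gives $b'\in[a,b+d]$ with

$$V(b',t_{j+1})\ge V(b,t_j)-3d, \tag{4.7}$$

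such that either $b'=a$, or $u(b',\cdot)\le\tau_{j+1}^{-4}$ on $[t_{j+2},t_{j+1}]\cap[0,T]$. There are three cases.

1. If $a'=b$, then (4.6) and Lemma 6 at $b$ give $\Delta\le4d$. The case $b'=a$ is symmetric.
2. If $a'>b'$, then $a\le b'<a'\le b$. Hence $V(b',t_{j+1})-V(a',t_{j+1})\le2\ell^2$, and $\Delta\le2\ell^2+6d$.
3. Otherwise $[a',b']$ is a $(j+1)$-trap, by (4.5) and its reflection. Its excess is at least $\Delta-6d$, by (4.6) and (4.7).

This proves the claim.

Apply the claim repeatedly, starting from $\bar I$. Since $t_j\to-\infty$, we reach a $j$-trap $[a,b]$ for which either $\Delta\le2\ell^2+6d_j$, or $t_{j+1}<0\le t_j$.

In the second case, Lemma 6 gives $\Delta\le\int_a^bu(\cdot,0)+2d_j$. Moreover $u(a,0)\le\tau_j^{-4}$, so on $[a,b]$
$$u(\cdot,0)\le\tau_j^{-4}+2(K\delta)^{1/2}+\ell^{1/2}\|u_x(\cdot,0)\|_{L^2(I)}\le\ell+\ell^{1/2}\|u_x(\cdot,0)\|_{L^2(I)}.$$
In both cases, adding up the losses along the iteration gives
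$$\int_Iu(\cdot,t_0)-\ell^2\le2\ell^2+2\ell^{3/2}\|u_x(\cdot,0)\|_{L^2(I)}+6\delta.$$
Since $6\delta\le\ell^2$, the proposition follows. ∎

## 5. Steep profiles with moderate dissipation

The following lemma concerns a single profile and involves no time evolution.

**Lemma 9.** *Let $0\le v\in C^1(\mathbb T)$, with $v\in H^3_{\rm loc}(\{v>0\})$ and $\mathcal D:=\int_{\{v>0\}}v^3v_{xxx}^2<\infty$. For each component $S$ of $\{v_x\ne0\}\subset\mathbb T$ there is $\theta=\theta_S>0$ such that*

$$e_S:=\int_Sv_x^2\le4\theta^2|S|. \tag{5.1}$$

*Whenever $\theta^5>192\,\mathcal D$, there is also an open arc $I=I_S\subset\{v>0\}$, of length $\ell\le1$, with the following properties.*

*(i) $e_S\le5\theta^2\ell$ and $\int_Iv\ge\theta\ell^2/6$.*

*(ii) $\mathcal D_I:=\int_Iv^3v_{xxx}^2$ is positive, and for each endpoint $\xi$ of $I$ and each $\rho\in(0,1)$,*
$$\theta\int_{\xi-\rho}^{\xi+\rho}\frac{dx}v\ge\frac{\theta^5}{16\,\mathcal D_I}-12\log\frac1\rho.$$

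*(iii) Each point of $\mathbb T$ lies in at most two of the arcs $I_S$.*

*Proof.* After reflecting and lifting to $\mathbb R$, we may assume $S=(p,q)$ and $v_x>0$ on $S$. Let $x_0\in S$ maximize $vv_x^2$ over $\bar S$. Put
$$\theta=v_x(x_0),\qquad v_0=v(x_0),\qquad H=v(q).$$
Then $v_x\le\theta(H/v)^{1/2}$ on $S$, so

$$e_S\le\theta H^{1/2}\int_Sv^{-1/2}v_x\le2\theta\,(H-v(p)). \tag{5.2}$$

Since $H-v(p)\le(|S|e_S)^{1/2}$, this proves (5.1).

*The arc.* On $\{v>0\}$ define $\Sigma=vv_{xx}-\frac12v_x^2$. Then

$$\Sigma_x=vv_{xxx},\qquad(\sqrt v)_{xx}=\frac\Sigma{2v^{3/2}},\qquad\Big(\frac{v_x^2}v\Big)_x=\frac{2\Sigma v_x}{v^2}. \tag{5.3}$$

The condition $(vv_x^2)_x(x_0)=0$ gives $\Sigma(x_0)=-\theta^2$. Let $I=(a,b)$ be the component containing $x_0$ of
$$\{v>0,\ |\Sigma+\theta^2|<\theta^2/4\}\subset\mathbb R.$$
It contains no global minimum point of $v$, so $\ell=b-a\le1$. On $I$ the function $\sqrt v$ is strictly concave, so $v$ has at most one critical point there.

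We claim that

$$v(x)\ge\bar v(x):=\theta\,(x-a)(b-x)/\ell\qquad\text{on }I. \tag{5.4}$$

Otherwise $\sqrt{\bar v}-\sqrt v$ has a positive interior maximum. There $v<\bar v$, and so
$$0\ge(\sqrt{\bar v}-\sqrt v)_{xx}=-\frac{\theta^2}{4\bar v^{3/2}}+\frac{|\Sigma|}{2v^{3/2}}>0,$$
which is absurd. Integrating (5.4) gives the mass bound in (i).

Since $v\ge0$ is $C^1$, its derivative vanishes at its zeros. So (5.4) forces $v(a),v(b)>0$. Therefore $|\Sigma+\theta^2|=\theta^2/4$ at both endpoints. By (5.3) and Cauchy–Schwarz,

$$\frac{\theta^4}{16}\le\mathcal D_I\,\Big|\int_{x_0}^\xi\frac{dx}v\Big|\qquad(\xi=a,b). \tag{5.5}$$

*The top of the drop.* Integrate the last identity in (5.3) from $x_0$, using $\frac32\theta^2\le-2\Sigma\le\frac52\theta^2$. On $[x_0,\min(b,q)]$ we find

$$\frac5{2v}-\frac3{2v_0}\le\frac{v_x^2}{\theta^2v}\le\frac3{2v}-\frac1{2v_0}. \tag{5.6}$$

The maximum of $v$ on $\bar I$ is attained at $\min(b,q)$. So (5.4) and the upper bound in (5.6) give

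$$\theta\ell/4\le\max_{\bar I}v\le3v_0. \tag{5.7}$$

If $b\le q$, then $\int_{x_0}^bdx/v\le\ell/v_0\le12/\theta$, and (5.5) gives $\theta^5\le192\,\mathcal D$.

Assume from now on that $\theta^5>192\,\mathcal D$. Then $q\in I$, and the lower bound in (5.6) at $q$ gives $v_0\le\frac35H$. By the choice of $x_0$ we have $v_x\le\theta$ on $[x_0,q]$. Hence $\frac25H\le H-v_0\le\theta\ell$. With (5.2), this gives $e_S\le5\theta^2\ell$ and completes (i).

*The endpoints.* Between $x_0$ and either endpoint $\xi$,
$$v(x)\ge\theta|x-\xi|/12.$$
For $|x-\xi|\le\ell/2$ this follows from (5.4). Otherwise $x$ lies between $x_0$ and the midpoint of $I$. At both of these points $v\ge\theta\ell/12$, by (5.7) and (5.4), and concavity of $\sqrt v$ gives the same bound at $x$.

So the part of the integral in (5.5) with $|x-\xi|\ge\rho$ is at most $(12/\theta)\log(1/\rho)$. This proves (ii).

Finally, $q$ is the only critical point in $I_S$. Any point of $I_S$ therefore determines $q$, as the first critical point reached by moving uphill. Since $q$ is an endpoint of at most two components $S$, (iii) follows. ∎

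## 6. Proof of Theorem 2

### Proof of (2.3)

Let $C_*$ be large, depending only on $\Gamma$. Suppose that for some $T,B,E_0$ no $\varepsilon_0$ works. Then there are numbers $\varepsilon_k\ge0$ tending to $0$, and $\varepsilon_k$-solutions $u_k$ on intervals $[0,T_k]\subset[0,T]$, which satisfy the hypotheses and have $\max E_k>C_*(1+E_0)$.

These maxima are bounded, by Lemma 3. After passing to a subsequence, there is $K\ge C_*(1+E_0)$ with
$$\tfrac34K<\max E_k\le K\qquad\text{for all }k,$$
and (3.1) holds for each $u_k$.

*A good time.* Since $E_k(0)<K/2$, there is a time interval $W_k$ on which $E_k$ rises from $K/2$ to $3K/4$ while staying at least $K/2$. By (2.5),
$$\frac K4+\int_{W_k}D_k\,dt\le CK^2|W_k|.$$
So $|W_k|\ge c/K$, and the mean of $D_k$ over $W_k$ is at most $CK^2$. By (2.6), the mean of $\int u_{k,xx}^2$ over $W_k$ is at most $CK(B+T)$. By Chebyshev's inequality, there is $t_k\in W_k$ such that $v_k=u_k(\cdot,t_k)$ satisfies
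$$\int v_{k,x}^2\ge K/2,\qquad D_k(t_k)\le CK^2,\qquad\int v_{k,xx}^2\le CK(B+T).$$

Along a subsequence, $v_k\to v$ in $C^1(\mathbb T)$. On compact subsets of $\{v>0\}$, the mobilities converge uniformly to $v^3$ and the $v_k$ are bounded in $H^3$. By weak lower semicontinuity, $v$ satisfies the hypotheses of Lemma 9, with

$$\int v\le1,\qquad\sum_Se_S=\int v_x^2\ge K/2,\qquad\mathcal D\le CK^2. \tag{6.1}$$

The constant here does not depend on $T$ or $B$. We divide the components $S$ into three classes.

*Class 1: $\theta^2\le K/32$.* By (5.1), their total energy is at most $K/8$.

For every other component, $\theta^5>(K/32)^{5/2}>192\,\mathcal D$, because $K\ge C_*$ is large. So the arc $I=I_S$ is defined. Lemma 9(i) gives $\theta\ell^2\le6$. For large $C_*$ we thus have $\theta\ge56$ and $\ell\le\ell_0$.

*Class 2: $\theta^2>K/32$ and $\theta^5\ell\le K^{1/4}\mathcal D_I$.* By Lemma 9(i) and (iii), their total energy is at most
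$$\sum5\theta^2\ell\le CK^{-3/2}K^{1/4}\sum\mathcal D_I\le CK^{3/4}\le K/8.$$

*Class 3: $\theta^2>K/32$ and $\theta^5\ell>K^{1/4}\mathcal D_I$.* Fix such a component and put
$$\omega=K/\ell\ge C_*,\qquad\tau_0=\omega^{18000},\qquad\rho=\tau_0^{-200}.$$
Then $\theta^5/\mathcal D_I\ge\omega^{1/4}$. At each endpoint $\xi$ of $I$, Lemma 9(ii) gives
$$\theta\int_{\xi-\rho}^{\xi+\rho}\frac{dx}v\ge\frac{\omega^{1/4}}{16}-C\log\omega\ge1.$$
Since $\theta\le6/\ell^2\le\tau_0$, Hölder's inequality yields
$$\int_{\xi-\rho}^{\xi+\rho}v^{-5/4}\ge(2\rho)^{-1/4}\tau_0^{-5/4}>\tau_0^{40}.$$

By Fatou's lemma, for all large $k$ both endpoints are $\tau_0$-deep for $u_k$ at time $t_k$. For large $k$ we also have $\int_Iv_k\ge\theta\ell^2/7$. Proposition 8 gives
$$\theta\ell^2/7\le4\ell^2+2\ell^{3/2}\|u_{k,x}(\cdot,0)\|_{L^2(I)}.$$
As $\theta\ge56$, it follows that, for all large $k$,
$$e_S\le5\theta^2\ell\le3920\int_Iu_{k,x}(\cdot,0)^2.$$

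For any finite family of components in Class 3, one value of $k$ works for all of them. By Lemma 9(iii), the energy of the family is at most $7840E_0$. The same bound therefore holds for the whole class.

Adding the three classes in (6.1) gives $K/2\le K/4+7840E_0$. For large $C_*$ this contradicts $K\ge C_*(1+E_0)$, and (2.3) is proved.

### Proof of (2.4)

Let $t_*=1+\int\log_+(1/u(\cdot,0))$, and assume $t_*\le T'$. Take $\varepsilon_0\le1/B$. Since $\int u\le1$,
$$\int\Phi(u(\cdot,0))\le t_*-1+\varepsilon B\le t_*.$$
By (2.7), $\int_0^{t_*}E^2\,dt\le Ct_*$. So there is $s\in(0,t_*)$ with $E(s)\le C_1=C_1(\Gamma)$. By (2.6), $\int G_0(u(\cdot,s))\le B+CT$.

Apply (2.3) to $u(\cdot,s+\cdot)$, with $E_0$ replaced by $C_1$ and $B$ by $B+CT$, decreasing $\varepsilon_0$ if necessary. This gives $E\le C_*(1+C_1)$ on $[s,T']$. Enlarging $C_*$ proves (2.4). ∎

## 7. Proof of Theorem 1

It suffices to treat (2.1). For positive classical solutions, the statement is Theorem 2 with $\varepsilon=0$.

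For weak solutions we follow the construction in [3, 6]. It uses the following standard facts about (2.2) with $F=\mu u_x+g$; see [3, §§2–4] and [6, §3].

- Bounds on $u$ in $L^\infty(0,T;H^1)$ and on $J$ in $L^2$ imply a bound on $u$ in $C^{1/2,1/8}_{x,t}$.
- Smooth positive data have a local classical solution. By Schauder estimates, it continues as long as it is bounded in $C^{1/2,1/8}_{x,t}$ and bounded away from zero.
- The same estimates give local compactness in $C^{4,1}_{x,t}$, for $t>0$, wherever the solutions are uniformly Hölder continuous and uniformly positive.

*Approximation.* Let $0\le u_0\in H^1(\mathbb T)$ have mass at most $1$, and put $E_0=\int u_{0,x}^2$. With standard mollifiers $\eta_k$, define
$$u_{0,k}=(1-1/k)\,\eta_k*u_0+1/k.$$
These functions are smooth and positive, have mass at most $1$, and converge to $u_0$ in $H^1$. By convexity,
$$\int(u_{0,k})_x^2\le E_0,\qquad\int\log_+\frac1{u_{0,k}}\le\int\log_+\frac1{u_0}.$$

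For $\varepsilon>0$, the solution of (2.2) with data $u_{0,k}$ is global. Indeed, Lemma 3 bounds $E$, $\varepsilon\int u^{-2}$ and $\|J\|_{L^2}$ on bounded time intervals. If $E\le K$ and $m=\min_xu$, then
$$\int u^{-2}\ge\int_0^1\big(m+\sqrt{Ky}\big)^{-2}dy,$$
which tends to infinity as $m\to0$. So $u$ stays bounded away from zero on bounded time intervals.

For $\varepsilon\le1/k$ we have $G_0(u_{0,k})\le1/u_{0,k}\le k$. Choose $\varepsilon_k\in(0,1/k]$ below the threshold of Theorem 2 for $T=B=k$, and let $u_k$ be the corresponding solution. Then

$$E_k\le C_*(1+E_0)\ \text{ on }[0,k],\qquad E_k(t)\le C_*\ \text{ for }1+\int\log_+\frac1{u_0}\le t\le k. \tag{7.1}$$

*Passage to the limit.* Fix $T$. By (7.1) and (2.5), the functions $f(u_k)^{1/2}(u_{k,xxx}+\mu u_{k,x}+g)$ and the fluxes $J_k$ are bounded in $L^2(\mathbb T\times(0,T))$ for $k\ge T$. A diagonal subsequence therefore converges locally uniformly on $\mathbb T\times[0,\infty)$ to some $u\ge0$. It also converges in $C^{4,1}_{\rm loc}$ on $\{u>0,\ t>0\}$.

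For every $\kappa>0$ and all large $k$, the $L^2$ norm of $J_k$ on $\{u\le\kappa,\ t<T\}$ is $O(\kappa^{3/2})$. So the weak limit of $J_k$ equals $u^3(u_{xxx}+\mu u_x+g)$ on $\{u>0\}$ and vanishes elsewhere. The required integrability follows from Fatou's lemma. Thus $u$ is a global weak solution with data $u_0$.

At each fixed time, (7.1) passes to the limit by weak lower semicontinuity. Since the mass is at most $1$, we have $\|u\|_{H^1}^2\le C(1+E)$. Undoing the change of variables gives (a) and (b). ∎

**Remarks.**

1. If $\int1/h_0<\infty$, then $\int G_0(u_{0,k})$ is bounded. So (2.6) gives $h\in L^2(0,T;H^2)$ for every $T$, as in [6].
2. The estimates use only the bound $|F|\le\Gamma(1+|u_x|)$. Hence Theorem 1 and its proof remain valid when $a_1$ is a smooth periodic function of $x$, with $C$ depending on $\|a_1\|_\infty$. This covers the rimming-flow equation with hydrostatic pressure studied in [11], with no smallness condition on its parameters.
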